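\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gr}{\mathsf{r}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\rel}[1]{\langle #1\rangle}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inp}{\mathrm{in}}

\begin{document}
\title{A small universal Turing machine with linear time overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a standard universal Turing machine with 2 states, 9 symbols and 17 instructions that simulates $t$ steps of any single-tape Turing machine in time $O(t)$. This overhead is optimal. The smallest previously published universal machines have 22 instructions and overhead at best $O(t^4\log^2 t)$, while the fastest small machines have overhead $O(t^2)$. Thus a machine can be smaller than the former and yet lose only a constant factor in time.
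\end{abstract}

\section{Introduction}
Does a very small universal Turing machine (UTM) have to be slow? The question has accompanied the search for small UTMs for most of its history.

Shannon~\cite{Sha} began that search in 1956. Minsky~\cite{Min}, and later Rogozhin and others~\cite{KR,Rog}, made their machines small by having them simulate 2-tag systems. For four decades these machines were only known to simulate Turing machines with exponential slowdown. Woods and Neary~\cite{WN} removed the exponential, proving an overhead of $O(t^8\log^4t)$, and Neary~\cite{Nea} lowered this to $O(t^4\log^2t)$. Neary and Woods also found further record machines with overhead $O(t^6)$~\cite{NWfour}, and somewhat larger machines with overhead $O(t^2)$~\cite{NWfast}.

Table~\ref{tab:known} lists these results; see~\cite{NWsurvey} for a survey and~\cite{Yok} for a recent list of the record sizes. None of the earlier machines has fewer than 22 instructions or a state-symbol product below 24, and the smaller ones have the larger time bounds. So a polynomial trade-off between size and speed has remained plausible even though the exponential one was refuted.

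\begin{table}[ht]
\centering
\begin{tabular}{lll}
source & (states, symbols) & time\\ \hline
\cite{NWfour} & $(5,5),(6,4),(9,3),(15,2)$ & $O(t^6)$\\
\cite{KR,Rog}, analysed in \cite{Nea,WN} & $(2,18),(3,9),(4,6)$ & $O(t^4\log^2t)$\\
\cite{NWfast} & $(3,11),(5,7),(6,6),(7,5),(8,4)$ & $O(t^2)$\\
this paper & $(2,9)$ & $O(t)$\\ \hline
\end{tabular}
\caption{Small standard UTMs, and the time they need to simulate $t$ steps of a single-tape Turing machine.}\label{tab:known}
\end{table}

We show that the best possible overhead is attained below the size of all these machines.

\begin{theorem}\label{thm:main}
There is a Turing machine $U$ with 2 states, 9 symbols and 17 instructions with the following property. For each deterministic single-tape Turing machine $M$ there are words $u,v$, a substitution $h$ of words for input symbols, and a constant $c_M$ such that for every input $w$ of length $n$:
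\begin{enumerate}
\item $U$ halts on $u\,h(w)\,v$ if and only if $M$ halts on $w$.
\item If $M$ halts in time $t$ and space $s$, then $U$ halts in time $c_M(t+n+1)$ and space $c_M(s+n+1)$. The final configuration of $M$ can then be read off the tape of $U$ by table lookup on blocks of a fixed length.
\end{enumerate}
The words $u,v$ and the substitution $h$ are computable from $M$, and $c_M$ is polynomial in the size of $M$.
\end{theorem}

\begin{corollary}
A UTM with linear time and space overhead exists for every state-symbol pair $(m,k)$ with $m\geqslant2$ and $k\geqslant9$. This includes the record pairs $(2,18)$ and $(3,9)$.
\end{corollary}

No UTM with an encoding and decoding of this form has overhead $o(t)$. A single-tape machine that stores one block per square can run such a UTM without slowdown. It would then recognise palindromes in time $o(n^2)$, which Hennie~\cite{Hen} showed to be impossible. We do not obtain linear time for the pairs in Table~\ref{tab:known} that have fewer than nine symbols, and we have not tried to make $c_M$ small.

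The earlier small machines keep one copy of the simulated program, and their heads shuttle between that copy and the data. This alone costs quadratic time. It is folklore that a large UTM can avoid the cost by dragging the program along with its head. We instead put a copy of the program into every simulated square, and we have these copies build further copies on the blank tape. The sequence of simulations is
\[
\text{Turing machine}\mapsto\text{controller chain}\mapsto U,
\]
where controller chains are a model that we introduce in Section~\ref{sec:chains}. Both steps have linear overhead.

Three older ideas play a part. Smith~\cite{Smi} stored arbitrary parity sequences in blocks whose length is a power of two, in his work on Wolfram's 2-state, 3-symbol machine with infinite initial conditions. Lemma~\ref{lem:queue} is a variant of that device. Passing information between squares by bouncing the head goes back to Shannon~\cite{Sha}. Self-reproduction from a description that is carried as data is due to von Neumann~\cite{vN}.

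The machine $U$ is standard: its input is finite, the rest of its tape is blank, and it halts by reaching an undefined table entry. Still smaller machines are known when the tape may have an infinite periodic background~\cite{NWweak}. Their best published overhead is $O(t^4\log^2t)$.

\subsection{Preliminaries}
Turing machines are deterministic and have one two-way infinite tape. We write $\oplus$ for addition modulo 2 and $x^j$ for $j$ repetitions of $x$. A \emph{half-tape} is the part of a tape from some square rightwards. For a nonempty binary word $z=z_1\ldots z_j$ we put
\[
\rel z=0\,1z_1\,1z_2\ldots1z_j .
\]
Let $\Omega$ be the set of binary words of length 1 to 15.

\section{The machine $U$}\label{sec:U}
\begin{definition}[the machine $U$]
The states are $q_0,q_1$ and the blank symbol is $\bl$. Each entry below gives the symbol written, the move and the next state.
\[
\begin{array}{c|ccccccccc}
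 &0&1&\dot0&\dot1&\gc&\ga&\gr&\bl&\dot\bl\\ \hline
q_0&\dot0Rq_0&\dot1Rq_1&0Lq_0&1Lq_0&\ga Lq_0&\ga Rq_0&\gc Rq_0&\dot\bl Lq_1&0Lq_1\\
q_1&\dot1Rq_0&\dot0Rq_1&0Lq_1&1Lq_1&\gc Lq_1&\gr Lq_0&\gc Rq_1&\text{halt}&\gc Lq_1
\end{array}
\]
The machine starts in state $q_0$ on the leftmost nonblank square.
\end{definition}

A square, or the half-tape that starts there, receives the \emph{call} $x$ when the head enters it from the left in state $q_x$. It gives the \emph{answer} $y$ when the head next leaves it to the left, in state $q_y$. Calls always go to the right-hand neighbour. We refer to $0,1$ as \emph{digits} and to $\gc,\ga,\gr$ as a \emph{gate} that is closed, armed or ready. The table of $U$ translates into the following rules, and from now on we use only these.
\begin{itemize}
\item A digit $d$ that receives $x$ becomes $d\oplus x$, calls $d$, and passes the answer back. It is dotted while it waits.
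\item A closed gate that receives 1 answers 1 and stays closed. If it receives 0, it answers 0 and becomes armed.
\item An armed gate that receives 1 answers 0 and becomes ready. If it receives 0, it makes a \emph{run}: it calls 0 repeatedly until it gets the answer 1. It then answers 0 and becomes ready.
\item A ready gate that receives $x$ makes a \emph{step}: it calls $x$ once and passes the answer $y$ back. It becomes closed if $y=1$ and armed if $y=0$.
\item A blank is turned into the digit 0 by the two calls $0,0$, and into a closed gate by the two calls $0,1$. Each of these calls is answered by 1. A first call 1 on a blank halts $U$.
\end{itemize}
Note that a gate which has just answered 1 is closed.

\begin{example}
We give the call 1 to $\gr\,1\,\gc$. The scanned symbol is underlined, and the state is $q_1$ throughout:
\[
\underline{\gr}\,1\,\gc\ \vdash\ \gc\,\underline1\,\gc\ \vdash\ \gc\,\dot0\,\underline{\gc}\ \vdash\ \gc\,\underline{\dot0}\,\gc\ \vdash\ \underline{\gc}\,0\,\gc .
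\]
One more step gives the answer 1. The first gate has closed and the digit has flipped.
\end{example}

A sequence of $j$ calls is a \emph{burst} for a half-tape if the answers are $0^{j-1}1$.

\begin{lemma}\label{lem:gates}
Let $Y$ be a half-tape.
\begin{enumerate}
\item[(a)] If $z$ is a burst for $Y$, then $\rel z$ is a burst for $\gc Y$. It makes exactly the calls $z$ on $Y$ and leaves the gate closed.
\item[(b)] The calls $001$ on $\gc\gc Y$ make the call 0 on $Y$ repeatedly, until $Y$ gives two consecutive answers 1. If this happens, then $001$ is a burst and leaves both gates closed.
\item[(c)] After the call 0 on $\ga\gc\gc Y$, every call made on $Y$ is 0, each answer of $Y$ is followed by another call, and the first gate never answers.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The call 0 arms the gate. Each pair $1z_i$ makes it ready and then makes the step $z_i$. An answer 0 leaves it armed, and the final answer 1 closes it.

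(b) The calls $00$ make the first gate run, so the second gate receives only zeros. It is armed, and then alternates between a run and a step until some step is answered by 1. This occurs at the first pair of consecutive answers 1 from $Y$. The second gate now closes and the run of the first gate ends. The last call 1 is passed to the closed second gate, which answers 1.

(c) The first gate runs, so the second gate receives only zeros and alternates between runs and steps. Each of its steps comes just after the third gate has answered 1. The third gate is then closed and answers the step by 0. So the second gate never answers 1. The third gate also receives only zeros, and hence makes only the call 0.
\end{proof}

The next lemma says that a block of digits is a circular queue.

\begin{lemma}\label{lem:queue}
Let $m$ be a power of two. There is a linear bijection that assigns to each block of $m$ digits a \emph{content} in $\{0,1\}^m$, with the following property. If a block with content $p_1\ldots p_m$ receives the call $x$, then it calls $p_1$ on the next square, passes the answer back, and has the new content $p_2\ldots p_m\,(p_1\oplus x)$.
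\end{lemma}
\begin{proof}
Write the block $d_1\ldots d_m$ as $f=\sum_i d_iX^{i-1}$ in $\mathbb F_2[X]/(X^m)$. The call $x$ replaces $f$ by $(1+X)f+x$, and the block calls $d_m$. Let $p_j$ be the coefficient of $X^{m-1}$ in $(1+X)^{j-1}f$. For $j\leqslant m$ this is $d_{m-j+1}$ plus a combination of later digits, so $f\mapsto p_1\ldots p_m$ is a linear bijection, and $p_1=d_m$. The call replaces $p_j$ by $p_{j+1}+x\binom{j-1}{m-1}$. The binomial coefficient is 0 for $j<m$ and 1 for $j=m$. Finally $p_{m+1}=p_1$, because $(1+X)^m=1+X^m=1$.
\end{proof}

A word $Y$ is \emph{$j$-buildable} if some sequence of bursts, each of length at most $j$, turns the blank half-tape into $Y$ followed by blanks.

\begin{lemma}\label{lem:build}
Let $P$ and $Q$ be blocks of digits whose lengths are powers of two. Then $P\,\gc\,Q\,\gc\gc\gc$ is $15$-buildable, using $O(|P|+|Q|)$ calls of which the first is the burst $0$.
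\end{lemma}
\begin{proof}
The word $\gc$ is 1-buildable by the calls $0,1$. If $Y$ is $j$-buildable then $\gc Y$ is $(2j+1)$-buildable: we create the gate with $0,1$, and then replace each burst $z$ for $Y$ by $\rel z$. We claim that a block can be put in front of a word built in this way without increasing $j$. The lemma follows, since $j$ takes the values $1,3,7,7,15,15$ as we assemble the word from right to left.

Suppose $Y$ is built by the calls $z_1\ldots z_T$, where $z_1=0$. Let the desired block have length $m$ and content $p_1\ldots p_m$. Put
\[
o_1\ldots o_{3m+T}=0^{2m}\,z_1\ldots z_T\,p_1\ldots p_m,
\qquad x_k=o_k\oplus o_{k+m}\quad(1\leqslant k\leqslant 2m+T).
\]
First imagine giving the calls $x_k$ to an existing block of $m$ zero digits. By Lemma~\ref{lem:queue} its $k$th outgoing call is $o_k$, and its final content is $p_1\ldots p_m$. We have $x_k=0$ for $k\leqslant m+1$. By induction on $i$, digit number $i+1$ receives only zeros during the first $m+1+i$ calls.

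Now give the same calls to the blank half-tape. For $0\leqslant i<m$, square $i+1$ is first reached by the calls numbered $2i+1$ and $2i+2$. As $2i+2\leqslant m+1+i$, it receives 0 both times. So it becomes the digit 0, which is its value at that moment in the imagined computation. After $2m$ calls, each answered by 1, the two blocks are equal. The remaining calls pass $z_1\ldots z_T$ to the blank tape beyond the block and get the same answers as $z_1\ldots z_T$.
\end{proof}

\section{Controller chains}\label{sec:chains}
\begin{definition}[controller]
A controller consists of a finite set $S$ of states, a state $s_0\in S$, an integer $N$, and maps $\out:S\to\{0,1\}$ and $\inp:S\times\{0,1\}\to S$. In addition each state has an \emph{operation} and a successor. The operation is \emph{wait}, \emph{visit}$(x)$ with $x\in\{0,1\}$, or \emph{emit}$(z)$ with $z\in\Omega$. The successor after a visit may depend on the bit reported in that visit.
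\end{definition}

\begin{definition}[computation of a chain]
A \emph{chain} is a finite row of copies of one controller. Each copy has a state and an \emph{inbox} bit, initially 0. The first copy is visited with the bit 0 again and again. When a copy with state $s$ and inbox $\sigma$ is visited with the bit $x$, it reports $\out(s)$, enters state $\inp(s,\sigma)$, and sets its inbox to $x$. It then performs $N$ operations, which ends the visit. The operation visit$(x)$ is a complete visit to its right-hand neighbour.

The chain comes with a \emph{blueprint}, which is a sequence of $\ell\geqslant2$ words from $\Omega$ beginning with the word $0$. The last copy may not visit, and only the last copy may emit. It must emit the words of the blueprint in order. When it has emitted all of them, a new copy with state $s_0$ and inbox 0 is appended. Instead of starting on the blueprint the last copy may emit the word $1$, which halts the chain.
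\end{definition}

The blueprint will describe the controller. The next theorem avoids a circularity by choosing the controller first.

\begin{theorem}\label{thm:chain}
For each Turing machine $M$ there is a controller, of size polynomial in that of $M$, with the following property. For every blueprint of length $\ell$ and every input of length $n$, a chain that starts with $n+\ell+1$ copies simulates $M$, and halts if and only if $M$ does. The first initial state is fixed, each of the next $n$ depends on one input symbol, and the last $\ell$ depend only on the blueprint.

If $M$ halts in time $t$ and space $s$, then the chain makes $O(\ell^2(t+n+1))$ visits in total and has $O(s+n+\ell)$ copies, whose final states record the final configuration of $M$. The implied constants are polynomial in the size of $M$.
\end{theorem}
\begin{proof}
Fold the tape of $M$ so that it is one-way infinite, with an end marker in its first square. We replace $M$ by a machine $M'$ that works on a finite tape, may make stationary moves, and may emit words of $\Omega$ during stationary moves on its last square. A second track holds the blueprint in the last $\ell$ squares, with both ends marked.

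When $M$ is about to move off the last square, $M'$ carries the words of the blueprint to the last square one at a time and emits them. This creates a new square. It then shifts the second track one place to the right and resumes. The detour takes $O(\ell^2)$ steps. When $M$ halts, $M'$ records the state of $M$ on the current square, walks to the last square and emits $1$. The machine $M'$ does not depend on the blueprint or on $\ell$. It halts after $t'=O(\ell^2(t+n+1))$ steps.

Each copy of the controller stores one square of $M'$. Neighbours communicate in \emph{rounds}, in which the left copy sends a message and gets a reply. Each of these is a state of $M'$ or the symbol $*$. We code them by $k$ bits, with $0^k$ for $*$. A round consists of $2k+1$ visits, which the right copy counts. The message is sent in visits $1,\ldots,k$ and read from the inbox in visits $2,\ldots,k+1$. The right copy does its work in visit $k+1$, and reports its reply in the last $k$ visits. Thus the first copy receives an endless series of messages $*$.

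A copy either holds the head of $M'$, or knows on which side the head lies. Initially the first copy holds it. A copy takes the head whenever a message or reply that it receives is a state of $M'$. Its work in a round consists of two \emph{turns}, each of the following form.
\begin{itemize}
\item If it holds the head, it executes one step of $M'$, including any emission. After a left move it stops work at once, and its reply is the new state. After a right move it carries out a round with its right-hand neighbour, sending the new state.
\item If the head lies to its right, it carries out a round with its right-hand neighbour, sending $*$.
\end{itemize}
If neither turn is a left move, the reply is $*$. So a copy never works while the head lies to its left, and the steps of $M'$ are executed correctly and in order. Taking $N=2(2k+2)$ leaves room for both turns, and unused operations are waits. The number of states is polynomial in the size of $M$.

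Suppose that at some moment $R$ rounds have been completed and $t''$ steps of $M'$ have been executed. At most $t''$ of these rounds have a turn that executes a step. Each of the others has two turns that are completed rounds one place to the right, and no round is a turn of two different rounds. Hence $R\leqslant t''+R/2$, that is, $R\leqslant2t''$. There is at most one unfinished round per copy. So the simulation never stalls, and the bound on the number of visits follows.
\end{proof}

\section{$U$ simulates controller chains in linear time}
In this section we fix a controller and simulate each visit with a bounded number of steps of $U$.

\subsection{Encoding}
Each copy of the controller is encoded by a \emph{module}
\[
P\;\gc\;Q\;\gc\,\gc\,\gc ,
\]
where $P$ and $Q$ are blocks of digits whose lengths are powers of two. We name the four gates $H,G_1,G_2,G_3$ from left to right. The content of $P$ is a program, which is fed to $H$ one bit at a time. The content of $Q$ is a fixed cyclic word, and the state of the controller is encoded by how far this word has been rotated. The gates $G_1,G_2,G_3$ absorb the output of $Q$, except when the module performs one of the following \emph{actions} on the half-tape to its right.
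\begin{itemize}
\item \emph{send} $z$, for $z\in\Omega$: make the calls $z_1,z_2,\ldots$, stopping at the first answer 1. The \emph{outcome} is the number of calls made. We use this action only when such an answer arrives by the end of $z$, or in order to halt.
\item \emph{go}: call 0 until two consecutive answers are 1.
\end{itemize}
By Lemma~\ref{lem:gates}, these actions are performed by giving $G_2$ the calls $\rel{\rel z}$ and $001$, respectively. In the first case an outcome $i$ uses only the prefix $\rel{\rel{z_1\ldots z_i}}$. The calls used form a burst and leave $G_2$ and $G_3$ closed. We refer to $\rel{\rel z}$ and $001$ as the \emph{codes} of the actions. Explicitly,
\begin{equation}\label{eq:code}
\rel{\rel z}=010\;111z_1\;111z_2\ldots111z_j .
\end{equation}
Statements about actions describe the computation up to the point, if any, at which an action fails to return.

We translate operations into actions. The operation emit$(z)$ becomes send $z$. For visit$(x)$, let $\sigma$ be the neighbour's inbox and let $d=\sigma\oplus x$. The visit becomes
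\begin{equation}\label{eq:visit}
\begin{cases}\text{send }ddd&\text{if }\sigma=0\\ \text{send }d\text{ three times}&\text{if }\sigma=1\end{cases}
\qquad\text{then send }00000,\text{ then go.}
\end{equation}
The reported bit is taken to be 0 if send $00000$ has outcome 3, and 1 if it has outcome 5. We enlarge $S$ so that a copy remembers its neighbour's inbox and its progress through~\eqref{eq:visit}, and we multiply $N$ by five. From now on each operation is a wait or a single action, and the successor may depend on the outcome.

Number the states $1,\ldots,|S|$ and put $D=100(2|S|+1)$. If $s$ is the $i$th state, its \emph{label} $\lambda(s)$ is $100i$ when $\out(s)=0$ and $100(|S|+i)$ when $\out(s)=1$.

A \emph{token} is either the word $1$, or a word $0y$ where $y$ is a burst for the half-tape starting at $G_2$ at the time the token is used. The tokens
\[
1,\qquad 01,\qquad 0011
\]
are \emph{idle}. Indeed, when $G_2$ and $G_3$ are closed, $1$ and $011=\rel1$ are bursts that leave them closed and make no call beyond $G_3$.

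The \emph{site} of an action with code $y$ is the word $1y1$. It has at most 65 letters. It is a concatenation of idle tokens, because the zeros in~\eqref{eq:code} are isolated and the site of go is $1\,0011$.

\begin{definition}[the cyclic word $W$]\label{def:W}
The word $W$ is a cyclic concatenation of $L$ idle tokens, numbered modulo $L$. It has the following parts, with at least $3D$ tokens $1$ between consecutive parts:
\begin{itemize}
\item the \emph{comb}, a series of tokens $01$ that starts at number $100|S|+2$ and continues at least to number $D$;
\item the \emph{pivot}, a single token $01$;
\item one site for each action.
\end{itemize}
We add tokens $1$ so that $|W|$ is a power of two. We lengthen the comb by one token, if necessary, so that $L$ is odd.
\end{definition}

We can take $|W|=O(D)$. The \emph{spread form} of a word $w_1w_2\ldots w_j$ is $w_11w_21\ldots w_j1$. The block $Q$ has $2|W|$ digits. A module is \emph{at position} $p$ if its four gates are closed and the content of $Q$ is the spread form of $W$, read from the start of token $p$. A copy in state $s$ is encoded at position $\lambda(s)$. The content of $P$ is given in Equation~\eqref{eq:program} below.

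\subsection{The simulation}
We now study words of calls given to $H$. Such a word is \emph{safe} if it never gives the call 1 to $H$ while $H$ is closed. During a safe word $H$ never gives two consecutive answers 1. We first show how to read tokens, then how to treat one position differently from all the others, and then how to carry out an arbitrary operation.

\begin{lemma}\label{lem:read}
Suppose the four gates are closed and the next bits to leave $Q$ spell the spread forms of $j$ tokens.
\begin{enumerate}
\item[(a)] The word $0^{3j}$ reads exactly these tokens. The answers of $H$ are $(001)^j$.
\item[(b)] If some of the $j$ tokens is not $1$, then $01x\,0^{3j-1}$ also reads exactly these tokens, and it adds $x$ to the first bit as that bit is requeued. The answers begin with $001$ if the first token is $1$, and with $00001$ otherwise.
\end{enumerate}
Both words are safe, end with the answer 1, and leave $H$ and $G_1$ closed. For each token $0y$ that is read, $G_2$ receives the calls $y$, and it receives no other calls.
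\end{lemma}
\begin{proof}
The spread form of the token $1$ is $1\,1$, and that of $0y$ is $\rel y\,1$. By Lemma~\ref{lem:gates}(a), each is a burst for $G_1$ followed by a single 1. The calls $000$ arm $H$, run through the burst, and step through the final 1. That step is answered by 1 and closes $H$. This proves (a).

For (b), let the tokens begin with $i\geqslant0$ tokens $1$ and then $0y$. The calls $01x$ step through the first bit, adding $x$ to it. If $i\geqslant1$, that bit is 1 and $H$ closes. Each of the next $i$ groups $000$ then runs through the second bit of a token $11$ and steps through the first bit of the next token. So for every $i\geqslant0$, the word $01x\,0^{3i}$ ends with a step through the first bit of $\rel y$. That bit is answered by 0 and leaves $H$ armed. Two more calls $00$ run through the rest of $\rel y$ and step through the final 1. We have read $i+1$ tokens with $01x\,0^{3i+2}$, and (a) deals with the rest. The statements about the answers follow from this description.
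\end{proof}

In particular $0^{3j}$ moves every position $p$ to $p+j$. We call this a \emph{rotation}. Since positions are taken modulo $L$, we can rotate in either direction. Now put
\[
K=\bigl(011\,0^{3L-1}\bigr)^2\;0^{3L-3}.
\]

\begin{lemma}\label{lem:K}
In each of the following cases $K$ is safe and takes a module at position $p$ to the stated position. Only in case (d) is any call made beyond $G_3$.
\begin{enumerate}
\item[(a)] If tokens $p,p+1$ are $1,1$, the new position is $p$.
\item[(b)] If token $p$ is the pivot, the new position is $p-2$.
\item[(c)] If token $p+1$ is the pivot, the new position is $p+1$.
\item[(d)] If token $p$ is the first token of a site, the action of that site is performed exactly once. The new position is $p+\delta$, where $-1\leqslant\delta\leqslant63$ and different outcomes give different values of $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof idea]
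We flip one letter of $W$, and flip it back one lap later. In between, the altered word splits into a different number of tokens. The program reads a fixed number of tokens, so the difference shows up as a change of position.
\renewcommand{\qedsymbol}{}
\end{proof}
\begin{proof}[Proof details]
By Lemma~\ref{lem:read}(b), the first copy of $011\,0^{3L-1}$ reads the $L$ tokens of $W$ and flips the first letter of token $p$ as it is requeued. Suppose the altered word splits into $L'$ tokens. The second copy reads $L$ tokens, starting with the altered word, and restores the first letter as it is requeued. Lemma~\ref{lem:read}(b) applies again, as the comb is among the tokens read. If $L'\leqslant L$, the reading continues for $L-L'$ tokens into the restored word. If $L'=L+1$, it stops just before the last token, which in the case below is the unaltered token $p-1$. Either way we reach position $p+L-L'$. The final rotation takes us to $p+L-L'-1$.

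In case (a) the tokens $1,1$ become $01$, so $L'=L-1$. In case (b) the token $01$ becomes $1,1$, so $L'=L+1$. In case (c) the tokens $1,01,1$ become $0011$, so $L'=L-2$. All of these tokens are idle.

In case (d) the site $1y1$ becomes $0y1$. For go, the two tokens $1,0011$ become the two tokens $0001,1$, and $\delta=-1$. For send $z_1\ldots z_j$ with outcome $i$, the altered site splits into the token $0\rel{\rel{z_1\ldots z_i}}$ and the remainder
\[
111z_{i+1}\ldots111z_j\;1 .
\]
The remainder is a concatenation of idle tokens, and their number strictly decreases as $i$ increases. So $\delta$ determines $i$. The altered site has at least one token, and no more tokens than the original site, which has at most 65. This gives the bounds on $\delta$. In both cases exactly one token that is read performs an action.
\end{proof}

Cases (b) and (c) let one position overtake another, or merge with it. This is enough to compute any map on positions.

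\begin{lemma}\label{lem:map}
Let $X\subseteq\{0,\ldots,D\}$ and let $\varphi$ be any map from $X$ to the set of labels. There is a safe word, of length polynomial in $D$, that takes position $x$ to position $\varphi(x)$ for every $x\in X$ and makes no call beyond $G_3$.
\end{lemma}
\begin{proof}
For $0\leqslant p\leqslant2D$, let $\kappa_p$ be the word that rotates position $p$ onto the pivot, applies $K$, and rotates back. There are at least $3D$ tokens $1$ on each side of the pivot. So by Lemma~\ref{lem:K}, on the positions $0,\ldots,2D$ the word $\kappa_p$ acts as
\[
p-1\mapsto p,\qquad p\mapsto p-2,\qquad\text{all other positions fixed.}
\]
Place a pebble on each $x\in X$. We move the pebbles one at a time, in decreasing order of $x$, to their targets $\varphi(x)+D$. Targets are multiples of 100 in the range $D+100,\ldots,2D-100$. So the only pebbles that the moving pebble can meet are those already on their targets, and each occupied target has empty positions around it.

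If the moving pebble is at $y-1$ and $y$ is empty, then $\kappa_y$ advances it to $y$ and moves nothing else. If $y$ is occupied, we apply $\kappa_y,\kappa_{y+1},\kappa_{y-1},\kappa_y$ in that order. The positions of the moving pebble and the resting pebble change as follows:
\[
(y-1,\,y)\mapsto(y,\,y-2)\mapsto(y+1,\,y-2)\mapsto(y+1,\,y-1)\mapsto(y+1,\,y).
\]
So the pebble has passed $y$. If $y$ is its own target, we apply $\kappa_{y+2}$ twice, which takes it to $y+2$ and then to $y$. When all pebbles are on their targets we rotate back by $D$.
\end{proof}

\begin{lemma}\label{lem:op}
There is a safe word $\Gamma$, of length polynomial in $D$, such that for every state $s$, a module at position $\lambda(s)$ that is given $\Gamma$ performs the operation of $s$, performs no other action, and ends at the label of the successor of $s$.
\end{lemma}
\begin{proof}
Go through the states whose operation is an action, in increasing order of label. For each such state $s$, rotate position $\lambda(s)$ onto the first token of the site of its action, apply $K$, and rotate back. By Lemma~\ref{lem:K}(d), a module at position $\lambda(s)$ performs the action and moves to $\lambda(s)+\delta$.

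A module that started at any other label is unaffected by this stage. If that label is smaller, the module is now at a position less than $\lambda(s)$, since $\delta\leqslant63$. If it is larger, the module is at a position at least $\lambda(s)+100$. In both cases the rotation brings it to a pair of tokens $1,1$, because a site starts with the token $1$ and has at most 65 tokens. So Lemma~\ref{lem:K}(a) applies.

After all the stages, the position lies in $\{0,\ldots,D\}$ and determines both the original state and the outcome. We finish with the word from Lemma~\ref{lem:map} that takes each such position to the label of the correct successor.
\end{proof}

We can now define the program. Let $\Lambda$ be the word from Lemma~\ref{lem:map} that takes $\lambda(s)+1-\sigma$ to $\lambda(\inp(s,\sigma))$ for all $s\in S$ and $\sigma\in\{0,1\}$. For a copy with inbox $\sigma$, the content of $P$ is
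\begin{equation}\label{eq:program}
\pi_\sigma=\sigma\sigma\sigma\;\;010\,0^{3L-1}\;\;\Lambda\;\Gamma^N\;Z\;\;1 .
\end{equation}
Here $Z$ is padding. It consists of fewer than $3L$ copies of $010\,0^{3L-1}$ followed by copies of $0^{3L}$. By Lemma~\ref{lem:read} both words are safe and fix every position. Their lengths $3L+2$ and $3L$ are coprime, since $L$ is odd. So we can choose $Z$ such that $|\pi_\sigma|$ is a power of two, is polynomial in $D$ and $N$, and is less than twice the length of the final run of zeros in $Z$.

\begin{lemma}\label{lem:visit}
Suppose a module encodes a copy with state $s$ and inbox $\sigma$, and its left-hand neighbour performs the actions~\eqref{eq:visit}. Then the bit reported is $\out(s)$. The module performs $N$ operations, starting from state $\inp(s,\sigma)$. It ends up encoding the resulting state, with inbox $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:queue}, successive calls on $P$ feed $\pi_\sigma$ to $H$. If $\sigma=0$, the first three letters are $000$. They are answered by $001$ and advance the position by one. If $\sigma=1$, each of the first three letters is answered by 1 and has no effect. In both cases the first part of~\eqref{eq:visit} consumes exactly these three letters and requeues them as $xxx$. The position is now $\lambda(s)+1-\sigma$.

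By Definition~\ref{def:W}, the token at this position is $1$ if $\out(s)=0$ and $01$ if $\out(s)=1$. By Lemma~\ref{lem:read}(b), send $00000$ has outcome 3 or 5 accordingly.

The action go now feeds the rest of $\pi_\sigma$ to $H$. Everything after the first three letters and before the last letter is safe, so it produces no two consecutive answers 1. The last letter of $Z$ is answered by 1 and leaves $H$ closed. The final letter 1 is therefore also answered by 1, and go stops exactly at the end of $\pi_\sigma$. The content of $P$ is then $\pi_x$. Meanwhile $010\,0^{3L-1}$ has fixed the position, $\Lambda$ has moved it to $\lambda(\inp(s,\sigma))$, and $\Gamma^N$ has performed $N$ operations by Lemma~\ref{lem:op}.
\end{proof}

\subsection{Proof of main result}
\begin{theorem}\label{thm:U}
For every controller there is a blueprint, of length polynomial in $|S|$ and $N$, such that $U$ simulates every chain with that controller and blueprint, and halts if and only if the chain halts. The number of steps of $U$ per visit, and of squares per copy, is bounded by a polynomial in $|S|$ and $N$. When $U$ halts, each module determines the state of its copy.
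\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:build} to the module that encodes state $s_0$ and inbox 0. The resulting sequence of bursts is the blueprint. Encode a chain by $\ga\gc\gc$ followed by the modules of its copies.

By Lemma~\ref{lem:gates}(c), the first module receives the call 0 again and again. So it executes $\pi_0$ repeatedly, which by the proof of Lemma~\ref{lem:visit} simulates repeated visits with the bit 0. All other visits are simulated by Lemma~\ref{lem:visit}. When the last copy emits the blueprint, the last module makes exactly the calls of Lemma~\ref{lem:build}, and a new module appears on its right. When it emits $1$ instead, a blank receives the call 1 and $U$ halts. At no other time is the first call on a blank equal to 1.

We count the steps in one visit, leaving out the nested visits. There are $|P|$ calls on $P$, and each costs $2|P|$ steps in $P$ and one call on $H$. A call on $H$ reads at most one token, so it makes at most $|Q|$ calls on $Q$. Each of these costs $O(|Q|)$ steps within the module, apart from the runs in a go action. Those runs cost $O(1)$ steps per call on the next module, and we charge them to the visit of that module. The three initial gates are charged to the first module in the same way. Finally, an emission makes at most 15 calls on a partly built module. No gate runs during these calls, so each costs $O(|P|+|Q|)$ steps. All of these quantities are polynomial in $|S|$ and $N$.

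When $U$ halts, every module is in the middle of an action: the last is sending $1$ and each of the others is performing go. Ignoring dots, the content of each block $P$ is a rotation of $\pi_0$ or $\pi_1$. The run of zeros in $Z$ fills more than half of this word, so the content determines which letter of the program is being executed. That letter lies in one of the stages in the proof of Lemma~\ref{lem:op}. The module is performing an action in this stage, so its copy is in the state to which the stage belongs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $M$, take the controller from Theorem~\ref{thm:chain}, and then take the blueprint for that controller from Theorem~\ref{thm:U}. Its length $\ell$ is polynomial in the size of $M$ and does not depend on the input. Let $u$ be $\ga\gc\gc$ followed by the module of the first copy. Let $h$ map each input symbol to the module of a copy that holds it. Let $v$ consist of the $\ell$ modules whose copies hold the blueprint. All of these words are computable from $M$.

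By Theorems~\ref{thm:chain} and~\ref{thm:U}, the machine $U$ halts on $u\,h(w)\,v$ if and only if $M$ halts on $w$. In that case there are $O(\ell^2(t+n+1))$ visits and $O(s+n+\ell)$ modules. Each visit costs a number of steps, and each module a number of squares, that is polynomial in the size of $M$ and independent of $w$. All modules have the same length, and at the end each determines the state of its copy. These states record the final configuration of $M$.
\end{proof}

\end{document}
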